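\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\let\le\leqslant
\newcommand{\ld}{\backslash}
\newcommand{\jle}{\preccurlyeq}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\m}{\mathbf}
\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\Idp}{\mathrm{E}^{+}}
\newcommand{\ZIdp}{\mathrm{ZE}^{+}}

\title{Steady residuated semigroups and their doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{residuated semigroup} is a partially ordered semigroup with two divisions adjoint to its multiplication. Bonzio, Gil-F\'erez, Jipsen, P\v{r}enosil, and Sugimoto characterized the \emph{steady} ones as generalized P\l{}onka sums of residuated monoids, glued along two families of maps. We give a short proof of both directions of their theorem, over an arbitrary semilattice of central positive idempotents. Adjoining a second copy of the universe turns the three operations into one partial multiplication and the two families of maps into one family of homomorphisms. The generalized sum then becomes Clifford's construction for semigroups, and its residuation law follows from associativity.
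\end{abstract}

\section{Introduction}

A \emph{residuated semigroup} $\m A=\pair{A,\le,\cdot,\ld,/}$ consists of a partial order, an associative multiplication, and two \emph{residuals} linked by the law
\[
ab\le c \quad\iff\quad a\le c/b \quad\iff\quad b\le a\ld c.
\]
It is a \emph{residuated monoid} when the multiplication has an identity $1$. We call $p\in A$ \emph{positive} if $a\le pa$ and $a\le ap$ for all $a$, and \emph{central} if $pa=ap$ for all $a$. We call $\m A$ \emph{balanced} if $a\ld a$ and $a/a$ are always equal and positive, and \emph{square-decreasing} if $aa\le a$ for all $a$. A residuated monoid is \emph{integrally closed} if $a\ld a=1=a/a$ for all $a$, and \emph{integral} if $1$ is its greatest element.

The subject of this paper is the structure theorem of Bonzio, Gil-F\'erez, Jipsen, P\v{r}enosil, and Sugimoto \cite[Section~6]{BGJPS}, which extends their work on monoids \cite{BGJPSm}. Its decomposition half splits a residuated semigroup that is steady over a semilattice $\m I$ into residuated monoids $\m A_p$, for $p\in I$, and recovers it from the maps $a\mapsto aq$ and $a\mapsto a/q$ between them. Its composition half says that any abstract system of such monoids and maps, subject to two conditions on the orders, arises in this way.

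Gluing along a single family of homomorphisms goes back to Clifford \cite{Cl41} for groups and to P\l{}onka \cite{Pl67} for general algebras. Earlier decompositions of residuated structures along these lines treat:
\begin{itemize}
\item involutive commutative chains that are even or odd \cite{Je22},
\item finite involutive residuated lattices that are commutative and idempotent \cite{JTV21}, and
\item involutive po-monoids that are locally integral \cite{GJL23}.
\end{itemize}
More recently, Jenei \cite{Je26} has reconstructed every balanced residuated semigroup from coarser components, without relying on \cite{BGJPS}. His theorem starts from a given balanced algebra rather than from an abstract system.

To handle two families of maps, the proof in \cite{BGJPS} generalizes P\l{}onka's theory. It passes from left normal bands to partition systems and then to directed systems, and it develops a parallel theory of partition pairs and sums of posets. We show that Clifford's argument is enough. Give each $b\in A$ a formal inverse $b^*$, and put
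\[
a\cdot b^*:=(b/a)^*,\qquad b^*\cdot a:=(a\ld b)^*.
\]
On this \emph{double} of $\m A$, the two maps above become a single one, multiplication by $q$. One short lemma then supplies the algebraic part of both halves of the theorem. The order is read off a positive cone, as in a partially ordered group, and in these terms the residuation law follows from associativity of the double.

The ingredients are known. Adjoining a dual copy with these products is the device used by Meyer \cite{Me73} and by Galatos and Raftery \cite{GR04} to add an involution to a residuated structure, and the same action by division underlies twist products \cite{TW06,PT25}. The proof of Lemma~\ref{lem:clifford} is Clifford's argument, whose extension from groups to monoids is well known (see \cite{CB93} for more general results). Our contribution is to apply that argument to the double. From \cite{BGJPS} we retain the elementary reasoning of Section~\ref{sec:fibers} and, in the composition half, the chain of inequalities for transitivity and the identification of local units. All of these are proved below, and no proof depends on a cited result.

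Section~\ref{sec:fibers} introduces steadiness and Section~\ref{sec:doubles} introduces sums and doubles. The two halves of the structure theorem are Theorems~\ref{thm:decomposition} and~\ref{thm:composition} in Section~\ref{sec:structure}. In the version of \cite{BGJPS} that we follow, the closing assertions of the decomposition theorem omit the hypothesis that $\m A$ is balanced, although their proof uses it. We include this hypothesis, and Section~\ref{sec:example} shows that those assertions fail without it.

\section{Fibers of Steady Residuated Semigroups}\label{sec:fibers}

By residuation, multiplication is monotone in both arguments and each residual is monotone in its numerator. In particular, any element above a positive element is positive. Let $\Idp\m A$ be the set of positive idempotents of $\m A$, and let $\ZIdp\m A$ consist of the central ones. The latter set is closed under multiplication, and its elements satisfy $p\le q$ if and only if $pq=q$. It is therefore a join-semilattice with $p\vee q=pq$.

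Let $\m I$ be a nonempty subsemilattice of $\ZIdp\m A$. Following \cite{BGJPS}, we call $\m A$ \emph{steady over} $\m I$ if the \emph{local unit} $u_a:=\max\{p\in I: pa=a\}$ exists for every $a\in A$ and
\[
u_{ab}=u_{a\ld b}=u_{a/b}=u_au_b\qquad\text{for all }a,b\in A.
\]
The unqualified term \emph{steady} refers to the case $I=\Idp\m A$. With $A_p:=\{a\in A:u_a=p\}$, these equations say that each operation maps $A_p\times A_q$ into $A_{p\vee q}$. Also $u_p=p$ for $p\in I$, so $I\cap A_p=\{p\}$. Hence $A_p$, with the inherited order and operations, is a residuated monoid $\m A_p$ with identity $p$, called the \emph{fiber} at $p$.

\begin{lemma}\label{lem:fibers}
Let $\m A$ be steady over $\m I$.
\begin{enumerate}[(1)]
\item All fibers are balanced if and only if $\m A$ is balanced.
\item All fibers are integrally closed if and only if $I=\Idp\m A$, if and only if $\m A$ is balanced and $I=\ZIdp\m A$.
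\item All fibers are integral if and only if they are integrally closed and $\m A$ is square-decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $a\in A_p$, the elements $a\ld a$ and $a/a$ are computed in $\m A_p$ and lie above $p$. So they are positive both in $\m A_p$ and in $\m A$, and both conditions say that $a\ld a=a/a$ for all $a$.

(2) If $e=a\ld a$, then $aee\le a$, so $ee\le e\le ee$ and $e\in\Idp\m A$. If $e\in\Idp\m A$, then $e\le e\ld e\le e(e\ld e)\le e$. Thus $\Idp\m A=\{a\ld a:a\in A\}$, and symmetrically $\Idp\m A=\{a/a:a\in A\}$. Since $I\cap A_p=\{p\}$, the first two conditions are equivalent. They imply the third by (1) and the inclusions $I\subseteq\ZIdp\m A\subseteq\Idp\m A$. Conversely, let $\m A$ be balanced and $e\in\Idp\m A$. From $e\le(ea)/(ea)=(ea)\ld(ea)$ we get $ae\le eae\le ea$, and symmetrically $ea\le ae$. So $\ZIdp\m A=\Idp\m A$.

(3) Let $a\in A_p$. If $p$ is greatest in $A_p$, then $a\ld a=p=a/a$ and $aa\le ap=a$. Conversely, $aa\le a$ and $a\ld a=p$ give $a\le p$.
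\end{proof}

\section{Sums of Directed Systems and Their Doubles}\label{sec:doubles}

Fix a nonempty join-semilattice $\m I$ with order $\jle$, and pairwise disjoint residuated monoids $\m A_p$, for $p\in I$, with orders $\le_p$ and identities $1_p$. A \emph{directed system} consists of maps $\varphi_{pq},\psi_{pq}\colon A_p\to A_q$, for $p\jle q$, with the following properties.
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item\label{D1} $\varphi_{pp}=\psi_{pp}=\mathrm{id}$, and $\varphi_{qr}\varphi_{pq}=\varphi_{pr}$ and $\psi_{qr}\psi_{pq}=\psi_{pr}$ for $p\jle q\jle r$.
\item\label{D2} For $\varphi=\varphi_{pq}$, $\psi=\psi_{pq}$, and $a,b\in A_p$, we have $\varphi(1_p)=1_q$ and
\[
\varphi(ab)=\varphi(a)\varphi(b),\qquad \psi(a\ld b)=\varphi(a)\ld\psi(b),\qquad \psi(b/a)=\psi(b)/\varphi(a).
\]
\item\label{D3} All the maps are monotone.
\end{enumerate}
These are the directed systems of metamorphisms that occur in the structure theorem of \cite{BGJPS}. The \emph{sum} of the system has universe $A=\biguplus_{p\in I}A_p$. For $a\in A_p$, $b\in A_q$, and $r=p\vee q$, its operations and its relation $\le$ are
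\begin{gather}
ab:=\varphi_{pr}(a)\varphi_{qr}(b),\qquad a\ld b:=\varphi_{pr}(a)\ld\psi_{qr}(b),\qquad b/a:=\psi_{qr}(b)/\varphi_{pr}(a),\label{eq:ops}\\
a\le b\iff\varphi_{pr}(a)\le_r\psi_{qr}(b),\label{eq:order}
\end{gather}
with the right-hand sides evaluated in $\m A_r$. By \ref{D1}, they restrict to the given structure on each $A_p$. The two conditions on the orders mentioned in the introduction are these.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} $\varphi_{qt}\psi_{pq}(a)\le_t\psi_{rt}\varphi_{pr}(a)$ whenever $a\in A_p$, $p\prec q$, $p\prec r$, and $t=q\vee r$.
\item\label{S2} $\varphi_{pq}(a)\le_q\psi_{pq}(b)$ implies $a<_pb$ whenever $a,b\in A_p$ and $p\prec q$.
\end{enumerate}

The \emph{double} of any algebra $\pair{A,\cdot,\ld,/}$ with three binary operations is the set $D=A\uplus A^*$, where $A^*=\{a^*:a\in A\}$ is a copy of $A$, with the multiplication of $A$ extended by
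\[
ab^*:=(b/a)^*,\qquad b^*a:=(a\ld b)^*.
\]
In a group these rules hold with $b^{-1}$ in place of $b^*$. We never multiply two starred elements: \emph{every product below has at most one starred factor}, and associativity and preservation of products refer to such products only.

\begin{lemma}\label{lem:double}
The double of a residuated semigroup is associative. The identity of a residuated monoid is an identity of its double.
\end{lemma}

\begin{proof}
The equations $(ab)c^*=a(bc^*)$, $c^*(ab)=(c^*a)b$, and $(ac^*)b=a(c^*b)$ mean
\begin{equation}\label{eq:assoc}
c/(ab)=(c/b)/a,\qquad (ab)\ld c=b\ld(a\ld c),\qquad b\ld(c/a)=(b\ld c)/a.
\end{equation}
They hold because an element $d$ lies below either side exactly when $dab\le c$, $abd\le c$, and $bda\le c$, respectively. In the same way, $c/1=c=1\ld c$.
\end{proof}

Write $D_p$ for the double of $\m A_p$. A pair of maps $\varphi_{pq},\psi_{pq}$ amounts to one map $f_{pq}\colon D_p\to D_q$ sending $A_p$ into $A_q$ and $A_p^*$ into $A_q^*$, namely
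\[
f_{pq}(a)=\varphi_{pq}(a),\qquad f_{pq}(a^*)=\psi_{pq}(a)^*.
\]
Condition \ref{D2} says exactly that $f_{pq}$ preserves the identity and the products $ab$, $b^*a$, and $ab^*$. Likewise, the three formulas \eqref{eq:ops} are the three cases of Clifford's formula
\begin{equation}\label{eq:clifford}
xy=f_{pr}(x)f_{qr}(y)\qquad(x\in D_p,\ y\in D_q,\ r=p\vee q).
\end{equation}

\begin{lemma}\label{lem:clifford}
Let $\cdot,\ld,/$ be operations on $A=\biguplus_{p\in I}A_p$ that extend those of the $\m A_p$ and map each $A_p\times A_q$ into $A_{p\vee q}$. The following are equivalent.
\begin{enumerate}[(1)]
\item The double of $\pair{A,\cdot,\ld,/}$ is associative, and $1_p1_q=1_{p\vee q}$ for all $p,q\in I$.
\item The operations are given by \eqref{eq:ops}, for some maps satisfying \ref{D1} and \ref{D2}.
\end{enumerate}
In that case each $1_q$ is central in the double, and for $a\in A_p$ and $r=p\vee q$,
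\begin{equation}\label{eq:maps}
\varphi_{pr}(a)=a1_q=1_qa,\qquad \psi_{pr}(a)=a/1_q=1_q\ld a.
\end{equation}
\end{lemma}

\begin{proof}
(1) $\Rightarrow$ (2) For $p\jle r$ and $x\in D_p$, put $f_{pr}(x):=x1_r$. This map sends $A_p$ into $A_r$, $A_p^*$ into $A_r^*$, and $1_p$ to $1_r$. Condition \ref{D1} holds because $x1_p=x$ and $(x1_q)1_r=x1_r$ for $q\jle r$. Now let $x\in D_p$, $y\in D_q$, and $p,q\jle r$. Since $y1_r$ lies in $D_r$, whose identity is $1_r$,
\[
(xy)1_r=x\bigl(1_r(y1_r)\bigr)=f_{pr}(x)f_{qr}(y).
\]
For $p=q$ this says that $f_{pr}$ preserves products. For $r=p\vee q$ the left side is $xy$, and we obtain~\eqref{eq:clifford}.

(2) $\Rightarrow$ (1) Let $x\in D_p$, $y\in D_q$, $z\in D_s$, and $t=p\vee q\vee s$. By \eqref{eq:clifford}, \ref{D1}, and \ref{D2}, the elements $(xy)z$ and $x(yz)$ are the two bracketings of $f_{pt}(x)f_{qt}(y)f_{st}(z)$. These agree by Lemma~\ref{lem:double} for $\m A_t$. For $r=p\vee q$, formula \eqref{eq:clifford} and $f_{qr}(1_q)=1_r$ give $x1_q=f_{pr}(x)=1_qx$. This proves centrality and \eqref{eq:maps}, and taking $x=1_p$ gives $1_p1_q=1_r$.
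\end{proof}

The relation \eqref{eq:order} is determined by the operations and the \emph{cone}
\[
P:=\bigcup_{p\in I}\{c\in A_p:1_p\le_pc\}.
\]

\begin{lemma}\label{lem:cone}
In the sum of a directed system, $a\le b\iff b/a\in P\iff a\ld b\in P$.
\end{lemma}

\begin{proof}
In $\m A_r$ we have $a'\le_rb'\iff1_r\le_rb'/a'\iff1_r\le_ra'\ld b'$. Apply this to $a'=\varphi_{pr}(a)$ and $b'=\psi_{qr}(b)$ in \eqref{eq:ops} and \eqref{eq:order}.
\end{proof}

\section{Decomposition and Composition over a Semilattice}\label{sec:structure}

The decomposition theorem of \cite{BGJPS} also asserts that $\m A$ is \emph{fibrant over} $\m I$, meaning that $a\odot b:=au_b$ and $a\otimes b:=a/u_b$ form a partition system. Written out, this is the following list of properties, where $\circ$ stands for either $\odot$ or $\otimes$.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} $a\circ a=a$, and $a\odot b=a$ if and only if $a\otimes b=a$.
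\item\label{F2} $a\circ(b\circ c)=(a\circ b)\circ c=a\circ(c\circ b)$.
\item\label{F3} $a\odot(bc)=(a\odot b)\odot c$ and $a\otimes(b\ld c)=(a\otimes b)\otimes c=a\otimes(b/c)$.
\item\label{F4} $(ab)\odot c=(a\odot c)(b\odot c)$, $(a\ld b)\otimes c=(a\odot c)\ld(b\otimes c)$, and $(b/a)\otimes c=(b\otimes c)/(a\odot c)$.
\item\label{F5} $a\le b$ implies $a\circ c\le b\circ c$, and $a\odot b\le b\otimes a$ implies $a\le b$.
\end{enumerate}
For a residuated monoid one also requires $a\odot1=a$. We do not need fibrancy to obtain the sum, and will deduce it afterwards.

\begin{theorem}[Decomposition]\label{thm:decomposition}
Let $\m A$ be a residuated semigroup steady over $\m I$. The maps
\[
\varphi_{pq}(a):=aq,\qquad\psi_{pq}(a):=a/q
\]
between its fibers form a directed system satisfying \ref{S1} and \ref{S2}, whose sum is $\m A$. If $\m A$ has an identity, it is the least element of $\m I$. Furthermore, $\m A$ is fibrant over $\m I$. If $\m A$ is balanced and $I=\ZIdp\m A$, the fibers are integrally closed, and if $\m A$ is also square-decreasing, they are integral.
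\end{theorem}

\begin{proof}
We have $1_p=p$ and $pq=p\vee q$, and the double is associative by Lemma~\ref{lem:double}. So Lemma~\ref{lem:clifford} applies. By \eqref{eq:maps}, the maps it provides are those in the statement, and these are monotone. We thus have a directed system whose sum has the same operations as $\m A$. For $a\in A_p$ and $b\in A_q$, we compute in $\m A$:
\[
b/a\in P\iff qp\le b/a\iff qa\le b\iff a\le b,
\]
where the last step uses $a\le qa$ and $qb=b$. By Lemma~\ref{lem:cone}, the sum also has the same order as $\m A$.

By \eqref{eq:maps}, condition \ref{S1} reads $(a/q)r\le(ar)/q$, which follows from $(a/q)rq=(a/q)qr\le ar$. The hypothesis of \ref{S2} gives $a\le aq\le b/q\le(b/q)q\le b$, and $a=b$ would force $a=aq\in A_p\cap A_q=\varnothing$. If $\m A$ has an identity, then $1=u_1\cdot1=u_1\in I$, so $1$ is least in $\m I$ and $a\odot1=a$.

For fibrancy, let $a\in A_p$, $b\in A_q$, and $r=p\vee q$. By \eqref{eq:maps}, $a\odot b=\varphi_{pr}(a)$ and $a\otimes b=\psi_{pr}(a)$. Each equals $a$ exactly when $r=p$, which gives \ref{F1}, while \ref{F5} follows from monotonicity and \eqref{eq:order}. In the double, $a\odot b=au_b$ and $(a\otimes b)^*=a^*u_b$. By associativity, $a\circ d=(a\circ b)\circ c$ whenever $u_d=u_bu_c$. Steadiness lets us take for $d$ any of $b\circ c$, $c\circ b$, $bc$, $b\ld c$, $b/c$, which gives \ref{F2} and \ref{F3}. Finally, \ref{F4} says that $(xy)u_c=(xu_c)(yu_c)$, and this holds because $u_c$ is a central idempotent of the double.

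The claims about the fibers are contained in Lemma~\ref{lem:fibers}.
\end{proof}

\begin{theorem}[Composition]\label{thm:composition}
The sum $\m A$ of a directed system satisfying \ref{S1} and \ref{S2} is a residuated semigroup, and a residuated monoid if $\m I$ has a least element. The map $p\mapsto1_p$ identifies $\m I$ with a subsemilattice of $\ZIdp\m A$, over which $\m A$ is steady and fibrant, with fibers $\m A_p$. If all $\m A_p$ are balanced, then $\m A$ is balanced. If all are integrally closed, then $I=\ZIdp\m A=\Idp\m A$. If all are integral, then $\m A$ is square-decreasing.
\end{theorem}

\begin{proof}
Write $p$ for $1_p$. By Lemma~\ref{lem:clifford}, each $p\in I$ is central, $pq=p\vee q$, and the double is associative. Thus $\pair{A,\cdot}$ is a semigroup and the identities \eqref{eq:assoc} hold.

\smallskip\noindent\emph{Residuation.} By Lemma~\ref{lem:cone} and the first identity of \eqref{eq:assoc},
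\[
ab\le c\iff c/(ab)\in P\iff(c/b)/a\in P\iff a\le c/b.
\]
The second identity gives $ab\le c\iff b\le a\ld c$ in the same way.

\smallskip\noindent\emph{Reflexivity and transitivity.} The relation $\le$ is reflexive because it contains the union $\sle$ of the orders $\le_p$. By \eqref{eq:maps} and \ref{D3}, multiplying or dividing by an element of $I$ preserves $\sle$. Let $a\le b\le c$ with $a\in A_p$, $b\in A_q$, $c\in A_r$. By \eqref{eq:order} and \eqref{eq:maps}, this means that $aq\sle b/p$ and $br\sle c/q$. Hence
\[
(ar)q=(aq)r\sle(b/p)r\sle(br)/p\sle(c/q)/p=(c/p)/q.
\]
The middle step is \ref{S1} for the indices $q\vee p$ and $q\vee r$ above $q$, unless one of them equals $q$, in which case it is an equality. For $s=p\vee r$ and $t=s\vee q$, the outer terms are $\varphi_{st}(ar)$ and $\psi_{st}(c/p)$. So $ar\sle c/p$, by \ref{S2} if $s\prec t$ and trivially if $s=t$. This means that $a\le c$.

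\smallskip\noindent\emph{Local units.} Let $a\in A_p$, $q\in I$, and $r=p\vee q$, so that $aq=\varphi_{pr}(a)$. By \eqref{eq:order}, $a\le aq$ means $\varphi_{pr}(a)\le_r\varphi_{pr}(a)$, so $q$ is positive. On the other hand, $aq\le a$ means $\varphi_{pr}(a)\le_r\psi_{pr}(a)$, which by \ref{S2} forces $r=p$. Therefore
\begin{equation}\label{eq:units}
aq\le a\iff q\jle p\iff aq=a.
\end{equation}

\smallskip\noindent\emph{Antisymmetry.} Let $a\le b\le a$ with $a\in A_p$ and $b\in A_q$. Since $b=b/q$, residuation gives $aq\le b\le a$, so $q\jle p$ by \eqref{eq:units}. By symmetry $p=q$, and then $a=b$ because $\le_p$ is a partial order.

\smallskip
Thus $\m A$ is a residuated semigroup and $\m I$ is a subsemilattice of $\ZIdp\m A$. By \eqref{eq:units}, a least element of $\m I$ is an identity of $\m A$, and $u_a=p$ for all $a\in A_p$. Since the operations map $A_p\times A_q$ into $A_{p\vee q}$, the sum is steady over $\m I$ with fibers $\m A_p$. Theorem~\ref{thm:decomposition} and Lemma~\ref{lem:fibers} give the remaining claims.
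\end{proof}

\begin{remark}
By \eqref{eq:maps}, decomposing the sum in Theorem~\ref{thm:composition} returns the original maps as well as the original fibers. The two constructions are therefore mutually inverse, up to the identification of $p$ with $1_p$.
\end{remark}

\section{An Unbalanced Example}\label{sec:example}

By Lemma~\ref{lem:fibers}, the fibers can be integrally closed only when $\m A$ is balanced. This is automatic for $I=\Idp\m A$, the case highlighted in \cite{BGJPS}. The following example shows that it is not automatic for $I=\ZIdp\m A$, even if $\m A$ is square-decreasing.

\begin{example}
Take the semigroup $\{a,b\}$ with $xy=x$, adjoin an identity $1$ and a zero $\bot$, and order the result by $\bot<a<1<b$. Its multiplication is
\[
\begin{array}{c|cccc}
\cdot&\bot&a&1&b\\\hline
\bot&\bot&\bot&\bot&\bot\\
a&\bot&a&a&a\\
1&\bot&a&1&b\\
b&\bot&b&b&b
\end{array}
\]
Each row and column is monotone and starts with $\bot$. Since the order is a finite chain, both residuals exist, and we obtain an idempotent residuated monoid $\m A$. Its positive elements are $1$ and $b$, and $ab\neq ba$, so $\ZIdp\m A=\{1\}$. Thus $\m A$ is square-decreasing and steady over $\ZIdp\m A$, with itself as its only fiber. As $\bot\ld\bot=b>1$, this fiber is neither integrally closed nor integral.
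\end{example}

\section{Conclusion}

For residuated monoids, a directed system with two families of maps is a directed system of homomorphisms between doubles, and the operations of its sum are given by Clifford's formula. Table~\ref{tab:comparison} shows which parts of the original proof this observation replaces. The theory of partition systems in \cite{BGJPS} applies to arbitrary signatures, and we have not reproved it at that level of generality. The structure theorem for steady residuated semigroups does not depend on it.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{3.7cm}p{5.9cm}p{4.9cm}}
\hline
\textbf{Step}&\textbf{Proof in \cite{BGJPS}}&\textbf{Proof here}\\\hline
Recovering the operations&Left normal bands and the decomposition theorem for partition systems&Lemma~\ref{lem:clifford}, (1) $\Rightarrow$ (2)\\
Recovering the order&Representation theorem for partition pairs&The cone\\
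Associativity of the sum&P\l{}onka sums preserve regular equations&Lemma~\ref{lem:clifford}, (2) $\Rightarrow$ (1)\\
Residuation in the sum&Calculation with $\varphi$ and $\psi$&Associativity of the double\\
Transitivity&A chain of inequalities&The same chain\\
Antisymmetry&Auxiliary inequalities between $\psi$ and $\varphi$&By-product of computing $u_a$\\
Fibrancy&Checked for each band and each operation&Associativity and centrality in the double\\\hline
\end{tabular}
\caption{The steps of the two proofs.}
\label{tab:comparison}
\end{table}

\end{document}
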